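# The spin current of a non-conformal fluid from second order transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallegos, Klein and Yarom recently expressed the spin density of a conformal fluid in 3+1 dimensions through second order transport coefficients and anomalies. We remove the assumption of conformal invariance and extend their relation from the spin density to the first order spin current. We show that a charged, anomalous fluid in external gravitational and electromagnetic fields always admits a minimal spin description, and we give closed formulas for ten of its coefficients, six of them non-hydrostatic. When parity is preserved, these formulas fix the whole spin current. We also identify the coefficients which second order transport cannot fix. In Einstein–Maxwell–scalar holography, the spin susceptibility and the shear-induced spin current obey sharp lower bounds, saturated by $\mathcal N=4$ super Yang–Mills.

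## 1 Introduction

The polarization of $\Lambda$ hyperons in heavy ion collisions [2] has prompted a large effort to include spin in relativistic hydrodynamics, see e.g. [3–6]. One lesson of this effort is that spin is not an independent hydrodynamic degree of freedom. Angular momentum conservation fixes the spin chemical potential in terms of gradients of the other fields [5, 6]. Once it is eliminated, a fluid with spin becomes an ordinary fluid with particular second order terms in its symmetric stress tensor [7–9].

Gallegos, Klein and Yarom [1] used this relation in the opposite direction. For a conformal fluid they obtained the spin susceptibility

$$
\rho_M=\frac{\lambda_3}{4}+\frac{\kappa}{2}-\frac{(4c_A\mu^3+32\pi^2c_m\mu T^2)^2}{16P}\,, \tag{1.1}
$$

where $\lambda_3$ and $\kappa$ (their $\kappa_g$) are second order transport coefficients, and $c_A$ and $c_m$ are the gauge and mixed anomaly coefficients. They left open the extension to non-conformal fluids, such as the quark gluon plasma, and the determination of non-hydrostatic spin transport.

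Our main result answers both questions. Without conformal invariance we find

$$
\begin{aligned}
\rho_M&=\frac{\lambda_3}{4}+\frac{\kappa-\kappa^*}{2}-\frac{(2c_A\mu^3+16\pi^2c_m\mu T^2)^2}{\epsilon+P}\,,\\
\rho_m&=-\frac{\lambda_a}{2}+\Big(T\frac{\partial}{\partial T}+\mu\frac{\partial}{\partial\mu}-3\Big)\kappa^*\,,\\
\sigma_1&=\kappa-\kappa^*-\eta\tau_\pi\,.
\end{aligned} \tag{1.2}
$$

Here $\rho_m$ controls the spin density induced by acceleration, and $\sigma_1$ controls the spin current induced by shear. The coefficients on the right are defined in (3.1). Seven further formulas are given in (3.3) and (3.4).

Like (1.1), these relations require a prescription for what is counted as spin, because improvement terms move contributions between the spin current and the stress tensor. See [10, 11] for recent analyses of this ambiguity. In section 2 we state a prescription which reduces to that of [1] for the spin density of a conformal fluid. In section 3 we show that it can always be met and derive its consequences.

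Some of our ingredients are known. For a neutral fluid, the relations between hydrostatic transport and the generating function [12, 13] were worked out in [12, 14, 15], and the first two lines of (1.2) then follow by a change of basis. The anomalous change of frame was studied in [16]. To our knowledge, the general charged formulas and the non-hydrostatic ones are new.

Section 4 contains applications. In particular, every Einstein–Maxwell–scalar plasma satisfies

$$
\rho_M\ge\frac{2\eta^2}{\epsilon+P}\,,\qquad \sigma_1\ge 2\ln 2\,\frac{\eta^2}{\epsilon+P}\,, \tag{1.3}
$$

with equality only for the neutral AdS black brane. Supporting computations are collected in two appendices.

## 2 Non-conformal hydrodynamics with spin currents

We follow the conventions of [1]. The transverse projector is $P^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, angle brackets denote the transverse symmetric traceless part, and $\dot X=u^\alpha\nabla_\alpha X$. We write

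$$
\begin{gathered}
\nabla_\mu u_\nu=-u_\mu a_\nu+\tfrac12\sigma_{\mu\nu}+\Omega_{\mu\nu}+\tfrac13\theta P_{\mu\nu}\,,\\
F_{\mu\nu}=2u_{[\mu}E_{\nu]}+2B_{\mu\nu}\,,\qquad 
\mathcal E_\mu=E_\mu-TP_\mu{}^\nu\nabla_\nu\frac{\mu}{T}\,.
\end{gathered} \tag{2.1}
$$

Duals are $\tilde X^\alpha=\epsilon^{\alpha\beta\gamma\delta}u_\beta X_{\gamma\delta}$ and $\tilde X^{\alpha\beta}=\epsilon^{\alpha\beta\gamma\delta}u_\gamma X_\delta$. The independent *first order data* are $a,\Omega,E,B$, which survive in equilibrium, and $\theta,\sigma,\mathcal E$, which do not. The symbol $\simeq$ means equality up to terms quadratic in these data.

Let $w=\epsilon+P$, let $P_\epsilon$ and $P_\rho$ be the derivatives of $P(\epsilon,\rho)$, and set $\Delta=\frac13-P_\epsilon$. We introduce four operators on functions of $T$ and $\mu$,

$$
\mathsf N=\frac{\partial}{\partial\mu}\,,\quad \mathsf D=T\frac{\partial}{\partial T}+\mu\mathsf N\,,\quad \mathsf G=\frac{\rho}{w}\mathsf D-\mathsf N\,,\quad \mathsf S=P_\epsilon\mathsf D+P_\rho\mathsf N\,. \tag{2.2}
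$$

They satisfy $\mathsf{ND}=(\mathsf D+1)\mathsf N$. The ideal equations of motion are then equivalent to

$$
\nabla_\alpha X=-\mathsf DX\,a_\alpha+\mathsf NX\,E_\alpha+\mathsf GX\,\mathcal E_\alpha+\mathsf SX\,\theta u_\alpha \tag{2.3}
$$

for every $X(T,\mu)$.

Up to pure improvement terms, the constitutive relations we consider are

$$
\begin{aligned}
T^{(\mu\nu)}&=\epsilon u^\mu u^\nu+PP^{\mu\nu}+2u^{(\mu}q^{\nu)}-\eta\sigma^{\mu\nu}-\zeta\theta P^{\mu\nu}+T_{\mathcal R}^{\mu\nu}+T_L^{\mu\nu}+\Theta^{\mu\nu}\,,\\
J^\mu&=\rho u^\mu+J_A^\mu+\sigma_E\mathcal E^\mu+J_{\mathcal R}^\mu+J_L^\mu+j^\mu\,,\\
S^{\lambda\mu\nu}&=u^\lambda\rho^{\mu\nu}+S_d^{\lambda\mu\nu}\,.
\end{aligned} \tag{2.4}
$$

These are the relations of appendix A of [1], with the second order terms of $T^{(\mu\nu)}$ and $J^\mu$ retained. The anomalous current $J_A^\mu$ is transverse, and the anomalous heat current is $q^\mu=q_\Omega\tilde\Omega^\mu+q_B\tilde B^\mu$ with

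$$
q_\Omega=-2c_A\mu^3-16\pi^2c_m\mu T^2\,,\qquad q_B=-3c_A\mu^2-8\pi^2c_mT^2\,. \tag{2.5}
$$

The terms labeled $\mathcal R$ and $L$ are described below. The terms $\Theta^{\mu\nu}$ and $j^\mu$ are transverse, of second order, and vanish in equilibrium. The non-hydrostatic spin current is

$$
\begin{aligned}
S_d^{\lambda\mu\nu}={}&2\sigma_1\sigma^{\lambda[\mu}u^{\nu]}-2\sigma_2g^{\lambda[\mu}\mathcal E^{\nu]}-2\sigma_3\big(u^\lambda u^{[\mu}\mathcal E^{\nu]}+\tfrac13g^{\lambda[\mu}\mathcal E^{\nu]}\big)+2\sigma_4\theta g^{\lambda[\mu}u^{\nu]}\\
&+2\tilde\sigma_1\epsilon^{\mu\nu}{}_{\alpha\beta}\sigma^{\lambda\alpha}u^\beta-2\tilde\sigma_2u^{[\lambda}\tilde{\mathcal E}^{\mu\nu]}-2\tilde\sigma_3\big(u^\lambda\tilde{\mathcal E}^{\mu\nu}-u^{[\lambda}\tilde{\mathcal E}^{\mu\nu]}\big)+\tfrac13\tilde\sigma_4\theta\epsilon^{\lambda\mu\nu\alpha}u_\alpha\,.
\end{aligned} \tag{2.6}
$$

### 2.1 The hydrostatic terms

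Decompose the spin chemical potential as $\mu^{\alpha\beta}=2u^{[\alpha}m^{\beta]}+M^{\alpha\beta}$, with $m$ and $M$ transverse. We take the generating function to be

$$
W=W_A+\int d^4x\sqrt{-g}\,\big(P+f\mathcal R+L\big)\,,\qquad \mathcal R=R-\frac{6\,\Box T}{T}\,, \tag{2.7}
$$

where $W_A$ generates the anomalous terms and

$$
\begin{aligned}
L={}&-\rho_MM_{\alpha\beta}M^{\alpha\beta}+\rho_m\,m\cdot m+\rho_BB_{\alpha\beta}M^{\alpha\beta}+\rho_E\,E\cdot m\\
&-\rho_{\tilde M}\,m\cdot\tilde M-\tilde\rho_E\,E\cdot\tilde M+\tilde\rho_B\,m\cdot\tilde B+L_{EM}\,.
\end{aligned} \tag{2.8}
$$

All coefficients are functions of $T$ and $\mu$, and $L_{EM}$ is a quadratic form in $E$ and $B$. Our $\rho_B$ and $\rho_E$ are called $\xi^{(2)}_1$ and $\xi^{(2)}_2$ in [1]. The spin density is

$$
\rho^{\mu\nu}=2\frac{\partial L}{\partial\mu_{\mu\nu}}=-4\rho_MM^{\mu\nu}-4\rho_mu^{[\mu}m^{\nu]}+2\rho_BB^{\mu\nu}-2\rho_Eu^{[\mu}E^{\nu]}+(\text{parity odd})\,. \tag{2.9}
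$$

The tensor $T_L^{\mu\nu}$ comes from varying $L$ with respect to the vielbein at fixed spin connection and gauge field. No integration by parts is involved, so it is a quadratic polynomial in $m,M,E,B$. The current $J_L^\mu$ is such a polynomial plus $\nabla_\nu\mathcal M^{\nu\mu}$, with $\mathcal M$ antisymmetric and linear in the same fields.

The scalar $\mathcal R/T^2$ is the Levi-Civita Ricci scalar of the Weyl invariant metric $T^2g_{\mu\nu}$, familiar from the thermal effective action [17]. It does not involve the contorsion and carries no spin current. We define $T_{\mathcal R}^{\mu\nu}$ and $J_{\mathcal R}^\mu$, in and out of equilibrium, by varying $\int\sqrt{-g}f\mathcal R$ at fixed $u^\mu/T$ and fixed thermal gauge parameter, as in [18]. In equilibrium, integration by parts and (2.3) give

$$
\int\sqrt{-g}\,f\mathcal R=\int\sqrt{-g}\,\big[fR+6(\mathsf D-1)f\,a^2-6\,\mathsf Nf\,E\cdot a\big]\,. \tag{2.10}
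$$

In a conformal theory $\mathsf Df=2f$, and (2.10) is the curvature term of [1] with $f=-\kappa/2$.

### 2.2 Angular momentum conservation and frames

At leading order, $\nabla_\lambda S^{\lambda\mu\nu}=2T^{[\mu\nu]}$ sets $m-a$ proportional to $\mathcal E$, and $M+\Omega$ proportional to $\tilde{\mathcal E}$ [1]. As in [1], we assume that this algebraic system is non-degenerate. The terms proportional to $\mathcal E$ vanish in equilibrium and can be absorbed into the definition of $\mu^{\alpha\beta}$, at the cost of relabeling the non-hydrostatic coefficients. We work in the resulting frame, where on shell

$$
m^\mu=a^\mu+\mathcal O(\nabla^2)\,,\qquad M^{\mu\nu}=-\Omega^{\mu\nu}+\mathcal O(\nabla^2)\,. \tag{2.11}
$$

The symmetric, improvement invariant stress tensor is

$$
T_s^{\mu\nu}=T^{(\mu\nu)}+\mathcal B^{\mu\nu}[S]\,,\qquad \mathcal B^{\mu\nu}[S]=\tfrac12\nabla_\lambda\big(S^{\mu\lambda\nu}+S^{\nu\lambda\mu}\big)\,. \tag{2.12}
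$$

In equilibrium it equals the metric variation of the torsionless generating function [6].

### 2.3 Minimal descriptions

Equation (2.12) shows that any change in $S$ can be compensated by a change in $T^{(\mu\nu)}$. In [1] this freedom is fixed by assigning the whole $\Omega^2$ term of the generating function to the spin chemical potential. We extend this rule and call a spin description *minimal* if two conditions hold.

1. Its hydrostatic terms follow from (2.7). Thus every two-derivative term other than $f\mathcal R$ and $L_{EM}$ is carried by the spin chemical potential.
2. $\Theta^{\mu\nu}$ is a quadratic polynomial in the first order data, with no term $\mathcal E^{\langle\mu}\tilde\Omega^{\nu\rangle}$.

The second condition says that derivatives of first order data enter $T_s^{\mu\nu}$ only through the spin current and the curvature term. Its last clause treats a spin density along $\tilde{\mathcal E}^{\mu\nu}$ in the way the first condition treats one along $\Omega^{\mu\nu}$: in both cases the product with the vorticity is attributed to spin.

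## 3 The spin current from second order transport

Consider an ordinary charged fluid. We assume that $P_\epsilon\neq0$, and that its equilibrium states follow from a local generating function whose first order part is $W_A$. In the Landau frame, $T_s^{\mu\nu}=\epsilon u^\mu u^\nu+(P+\Pi)P^{\mu\nu}+\pi^{\mu\nu}$ with

$$
\begin{aligned}
\pi^{\mu\nu}={}&-\eta\sigma^{\mu\nu}+\eta\tau_\pi\dot\sigma^{\langle\mu\nu\rangle}+\kappa R^{\langle\mu\nu\rangle}-2(\kappa-\kappa^*)K^{\mu\nu}+\ell\,\nabla^{\langle\mu}\mathcal E^{\nu\rangle}+\tilde\ell\,C^{\mu\nu}\\
&+\lambda_3\Omega^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}+\lambda_aa^{\langle\mu}a^{\nu\rangle}+\lambda_BB^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}+\lambda_EE^{\langle\mu}a^{\nu\rangle}+\tilde\lambda\,\mathcal E^{\langle\mu}\tilde\Omega^{\nu\rangle}+\ldots,\\
\Pi={}&-\zeta\theta+\zeta\tau_\Pi\dot\theta+\ell_\Pi\nabla\cdot\mathcal E+\xi_5R+\xi_6R_{uu}+\ldots\,.
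\end{aligned} \tag{3.1}
$$

Here $R_{uu}=u^\alpha u^\beta R_{\alpha\beta}$ and

$$
K^{\mu\nu}=u_\alpha R^{\alpha\langle\mu\nu\rangle\beta}u_\beta\,,\qquad C^{\mu\nu}=\epsilon^{\langle\mu|\alpha\beta\gamma}u_\alpha\nabla_\beta\sigma_\gamma{}^{\nu\rangle}\,. \tag{3.2}
$$

The dots stand for $\nabla^{\langle\mu}E^{\nu\rangle}$, $\nabla^{\langle\mu}\tilde\Omega^{\nu\rangle}$, $\nabla^{\langle\mu}\tilde B^{\nu\rangle}$, $\nabla\cdot E$ and the remaining quadratic monomials in the first order data. This is a basis, as explained in appendix A.1. For a neutral fluid the notation is that of [19], with $\lambda_a=\lambda_4/c_s^4$.

The main result of this section is that every such fluid has a minimal spin description. In any minimal description, the hydrostatic coefficients are

$$
\begin{aligned}
\rho_M&=\frac{\lambda_3}{4}+\frac{\kappa-\kappa^*}{2}-\frac{q_\Omega^2}{w}\,,&\qquad
\rho_m&=-\frac{\lambda_a}{2}+(\mathsf D-3)\kappa^*\,,\\
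\rho_B&=\frac{\lambda_B}{4}-\frac{2q_\Omega q_B}{w}\,,&
\rho_E&=-\frac{\lambda_E}{2}-\mathsf N\Big(\frac32\kappa+2\kappa^*\Big)\,,
\end{aligned} \tag{3.3}
$$

and the non-hydrostatic ones are

$$
\begin{aligned}
\sigma_1&=\kappa-\kappa^*-\eta\tau_\pi\,,\\
\sigma_2&=\frac{1}{3P_\epsilon}\Big[\ell_\Pi+2\Delta\ell+\frac{3\rho}{w}(\Delta\kappa+2\xi_5)\Big]\,,\\
\sigma_3&=-3(\ell+\mathsf G\kappa+\sigma_2)\,,\\
\sigma_4&=\xi_6-\zeta\tau_\Pi+2(1-6P_\epsilon)\xi_5\,,\\
\tilde\sigma_1&=-\tfrac12\tilde\ell\,,\\
\tilde\sigma_3&=2\eta\,\mathsf G\Big(\frac{q_\Omega}{w}\Big)-\tilde\lambda\,.
\end{aligned} \tag{3.4}
$$

For a conformal fluid, $\kappa^*$, $\lambda_a$, $\Delta$ and $\Pi$ vanish and $w=4P$. We then recover (1.1) and find $\rho_m=\sigma_2=\sigma_4=0$.

We first derive (3.3) and (3.4) by bringing a minimal description to the form (3.1). We then prove existence and examine the remaining coefficients.

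### 3.1 The traceless stress

The second order part of $\pi^{\mu\nu}$ has four sources besides $\Theta^{\mu\nu}$. By minimality, $\Theta^{\mu\nu}$ contributes to none of the structures displayed in (3.1). Dots below have the same meaning as there.

The first source is the change of frame. At first order the Landau velocity is $u^\mu+v^\mu$, with $v^\mu=q^\mu/w$. Completing the square in $wu^\mu u^\nu+2u^{(\mu}q^{\nu)}$ and re-expressing the shear tensor gives

$$
\begin{aligned}
&-w\,v^{\langle\mu}v^{\nu\rangle}+2\eta\big(\nabla^{\langle\mu}v^{\nu\rangle}+a^{\langle\mu}v^{\nu\rangle}\big)\\
&\qquad=\frac{4q_\Omega^2}{w}\Omega^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}+\frac{8q_\Omega q_B}{w}B^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}+2\eta\,\mathsf G\Big(\frac{q_\Omega}{w}\Big)\mathcal E^{\langle\mu}\tilde\Omega^{\nu\rangle}+\ldots,
\end{aligned} \tag{3.5}
$$

where we used (2.3) and (A.1). Second order shifts of $u^\mu$, $T$ and $\mu$ do not affect $\pi^{\mu\nu}$ at this order.

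The second source is $T_L^{\mu\nu}+\mathcal B^{\mu\nu}[u\rho]$. The traceless part of the last term is $\rho^{\lambda\langle\nu}\nabla_\lambda u^{\mu\rangle}$. The sum is therefore quadratic in the first order data and does not contain $\mathcal E$, so its contribution to the displayed structures can be computed in equilibrium. A transverse traceless variation of the metric leaves $\sqrt{-g}$, $T$, $\mu$, $a_\mu$, $\Omega_{\mu\nu}$, $E_\mu$ and $B_{\mu\nu}$ unchanged. The pseudoscalars in (2.8) do not vary, and the scalars vary only through the inverse metric. This gives

$$
4\rho_M\Omega^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}-2\rho_ma^{\langle\mu}a^{\nu\rangle}+4\rho_BB^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}-2\rho_EE^{\langle\mu}a^{\nu\rangle}+\ldots\,. \tag{3.6}
$$

The last two sources are computed in appendices A.2 and A.3:

$$
\mathcal B^{\langle\mu\nu\rangle}[S_d]=-\sigma_1\dot\sigma^{\langle\mu\nu\rangle}-\bar\sigma\,\nabla^{\langle\mu}\mathcal E^{\nu\rangle}-2\tilde\sigma_1C^{\mu\nu}-\tilde\sigma_3\,\mathcal E^{\langle\mu}\tilde\Omega^{\nu\rangle}+\ldots, \tag{3.7}
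$$

where $\bar\sigma=\sigma_2+\sigma_3/3$, and

$$
\begin{aligned}
T_{\mathcal R}^{\langle\mu\nu\rangle}={}&-2fR^{\langle\mu\nu\rangle}+\mathsf Df\big(2K^{\mu\nu}-\dot\sigma^{\langle\mu\nu\rangle}+2\Omega^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}\big)+2\mathsf Gf\,\nabla^{\langle\mu}\mathcal E^{\nu\rangle}\\
&+2(\mathsf D-2)(\mathsf D-3)f\,a^{\langle\mu}a^{\nu\rangle}+\mathsf N(14-4\mathsf D)f\,E^{\langle\mu}a^{\nu\rangle}+\ldots\,.
\end{aligned} \tag{3.8}
$$

We now add (3.5)–(3.8) and compare with (3.1). The curvature terms give $\kappa=-2f$ and $\kappa^*=(\mathsf D-2)f$, so that $\mathsf Df=\kappa^*-\kappa$. The other terms give

$$
\begin{aligned}
\lambda_3&=2\mathsf Df+4\rho_M+4q_\Omega^2/w\,,&\qquad \eta\tau_\pi&=-\mathsf Df-\sigma_1\,,\\
\lambda_a&=2(\mathsf D-3)\kappa^*-2\rho_m\,,& \ell&=2\mathsf Gf-\bar\sigma\,,\\
\lambda_B&=4\rho_B+8q_\Omega q_B/w\,,& \tilde\ell&=-2\tilde\sigma_1\,,\\
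\lambda_E&=\mathsf N(6f-4\kappa^*)-2\rho_E\,,& \tilde\lambda&=2\eta\,\mathsf G(q_\Omega/w)-\tilde\sigma_3\,.
\end{aligned} \tag{3.9}
$$

These are equivalent to (3.3) and to the formulas for $\sigma_1$, $\sigma_3$, $\tilde\sigma_1$ and $\tilde\sigma_3$.

### 3.2 The bulk pressure

Let $\delta\epsilon$, $\delta P$ and $\delta\rho$ be the second order parts of $u_\mu u_\nu T_s^{\mu\nu}$, $\frac13P_{\mu\nu}T_s^{\mu\nu}$ and $-u_\mu J^\mu$. Passing to the Landau frame gives

$$
\Pi+\zeta\theta\simeq\delta P-P_\epsilon\delta\epsilon-P_\rho\delta\rho\,. \tag{3.10}
$$

The shift by $v^\mu$ does not appear, since $\nabla\cdot v\simeq0$ by (A.2).

It is convenient to eliminate $R_{uu}\simeq\nabla\cdot a-\dot\theta$ and use the basis $\dot\theta$, $\nabla\cdot\mathcal E$, $R$, $\nabla\cdot a$, $\nabla\cdot E$. In this basis the first three coefficients of $\Pi$ are $\zeta\tau_\Pi-\xi_6$, $\ell_\Pi$ and $\xi_5$.

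The terms coming from $L$ contribute to (3.10) only through the divergences of $u_\nu\rho^{\lambda\nu}$ and $u_\nu\mathcal M^{\lambda\nu}$. These vectors are combinations of $a$, $E$, $\tilde\Omega$ and $\tilde B$. By (A.2), they affect only the coefficients of $\nabla\cdot a$ and $\nabla\cdot E$.

From appendices A.2 and A.3, the spin current $S_d$ and the curvature term contribute

$$
\begin{aligned}
\Pi_d&\simeq-\sigma_4\dot\theta+\big(2\Delta\bar\sigma+3P_\epsilon\sigma_2\big)\nabla\cdot\mathcal E\,,\\
\Pi_{\mathcal R}&\simeq(\Delta f-\chi)\big[R+2(1-6P_\epsilon)\dot\theta\big]+\Big(\frac{6\rho}{w}\chi-4\Delta\,\mathsf Gf\Big)\nabla\cdot\mathcal E+\ldots,
\end{aligned} \tag{3.11}
$$

where $\chi=(\mathsf S-2P_\epsilon)f$ and the dots are multiples of $\nabla\cdot a$ and $\nabla\cdot E$. Comparing coefficients, and using $\ell=2\mathsf Gf-\bar\sigma$, we obtain

$$
\begin{gathered}
\xi_5=\Delta f-\chi\,,\qquad \zeta\tau_\Pi-\xi_6=2(1-6P_\epsilon)\xi_5-\sigma_4\,,\\
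\ell_\Pi=3P_\epsilon\sigma_2-2\Delta\ell+\frac{6\rho}{w}\chi\,.
\end{gathered} \tag{3.12}
$$

For a neutral fluid the first equation is the known constraint on $\xi_5$ [14]. Using it to eliminate $\chi$, the other two give $\sigma_4$ and $\sigma_2$. This completes the derivation of (3.4).

### 3.3 Existence

The second order part of the generating function of the given fluid can be written as $fR$ plus a quadratic form in $a,\Omega,E,B$ [12, 15]. By (2.10) we may trade $fR$ for $f\mathcal R$ by changing the quadratic form. Substituting $a\to m$ and $\Omega\to-M$ in that form produces a generating function of the type (2.7).

Take the spin fluid with this generating function, the given $\eta$, $\zeta$ and $\sigma_E$, and $S_d=\Theta=j=0$. Its equilibrium currents $T_s^{\mu\nu}$ and $J^\mu$ agree with those of the given fluid. The two sets of Landau frame constitutive relations therefore differ by second order terms which vanish in every equilibrium state.

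The elements of our basis which do not involve $\theta$, $\sigma$ or $\mathcal E$ take independent values on stationary backgrounds, because the derivatives of the stationary sources can be chosen freely at a point. Hence the difference between the two stress tensors is a combination of

$$
\dot\sigma^{\langle\mu\nu\rangle},\quad \nabla^{\langle\mu}\mathcal E^{\nu\rangle},\quad C^{\mu\nu},\quad \dot\theta P^{\mu\nu},\quad \nabla\cdot\mathcal E\,P^{\mu\nu}, \tag{3.13}
$$

and of quadratic monomials containing $\theta$, $\sigma$ or $\mathcal E$.

Now turn on $S_d$. By (3.7) and (3.11), its coefficients can be chosen to cancel the five terms (3.13) and the term $\mathcal E^{\langle\mu}\tilde\Omega^{\nu\rangle}$, since $P_\epsilon\neq0$. What remains of the difference is transverse and vanishes in equilibrium, and its stress tensor part satisfies condition 2. We assign it to $\Theta^{\mu\nu}$ and $j^\mu$. The resulting description is minimal and reproduces the given fluid through second order.

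### 3.4 What second order transport does not determine

The construction in section 3.3 works for any values of the following coefficients, so second order transport cannot fix them.

First, $\tilde\sigma_2$ and $\tilde\sigma_4$ multiply totally antisymmetric tensors, for which $\mathcal B^{\mu\nu}=0$.

Second, the coefficients of the antisymmetric stress tensor, such as $\sigma_M$ of [1], only control the corrections in (2.11). These enter $T_s^{\mu\nu}$ and $J^\mu$ at third order. In particular, the spin relaxation time $2\rho_M/\sigma_M$ is not determined.

Third, consider the parity odd part of $L$. In equilibrium it is $\rho_{\tilde M}\,a\cdot\tilde\Omega+\tilde\rho_E\,E\cdot\tilde\Omega+\tilde\rho_B\,a\cdot\tilde B$, plus a multiple of $E\cdot\tilde B$. For any $g_1(T,\mu)$ and $g_2(T,\mu)$, equations (2.3) and (A.2) give

$$
\begin{aligned}
\nabla\cdot(g_1\tilde\Omega+g_2\tilde B)={}&(2-\mathsf D)g_1\,a\cdot\tilde\Omega+(\mathsf Ng_1-g_2)\,E\cdot\tilde\Omega\\
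&+(1-\mathsf D)g_2\,a\cdot\tilde B+\mathsf Ng_2\,E\cdot\tilde B\,.
\end{aligned} \tag{3.14}
$$

Adding this total derivative does not change the torsionless generating function, and it lets us give $\rho_{\tilde M}$ and $\tilde\rho_E$ any values. Thus $\rho_{\tilde M}$ cannot be obtained along the lines suggested in [1]. Only the combination

$$
\tilde\rho_B-\mathsf N\rho_{\tilde M}-(\mathsf D-1)\tilde\rho_E \tag{3.15}
$$

is unchanged. It is the coefficient of $a\cdot\tilde B$ once the other two terms are removed, and we have not converted it to Landau frame coefficients. All three terms are forbidden by time reversal invariance.

## 4 Discussion

The first order spin current (2.4) has fifteen coefficients. In a minimal description, ten are given by (3.3) and (3.4), one combination is the hydrostatic datum (3.15), and four are free. The ten include all eight parity even coefficients, so the spin current of a parity preserving fluid is fixed up to pure improvement terms.

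The use of $\mathcal R$ rather than $R$ in (2.7) is what makes $\rho_m$ vanish in a conformal theory. It has no effect on $\rho_M$, $\rho_B$, $\sigma_1$, $\tilde\sigma_1$ or $\tilde\sigma_3$.

The coefficient $\sigma_1$ has a simple Kubo formula. The retarded correlator of $T^{xy}$ with momentum along $z$ [19] can be written as

$$
G_R(\omega,k)=P-i\eta\omega-\sigma_1\omega^2+\frac{\kappa}{2}(\omega^2-k^2)+\ldots, \tag{4.1}
$$

so $-\sigma_1$ is its $\omega^2$ coefficient on the light cone.

Table 1 lists some values. The details are in appendix B.

| Theory | $\rho_M$ | $\rho_m$ | $\sigma_1$ | $\sigma_4$ |
|---|---|---|---|---|
| $\mathcal N=4$ SYM, $\mu=0$ | $\frac{N_c^2T^2}{16}$ | $0$ | $\frac{N_c^2T^2}{16}\ln2$ | $0$ |
| $\mathcal N=4$ SYM, $\mu\neq0$ | $\frac{N_c^2r_+^2}{16\pi^2}(1+2x-2x^2)$ | $0$ | eq. (B.11) | $0$ |
| Chamblin–Reall, $c_s^2=\frac1{n-1}$ | $\frac n2\frac{\eta^2}{w}$ | $-\frac{n(n-4)(n-5)}{n-2}\frac{\eta^2}{w}$ | $-H_{2/n-1}\frac{\eta^2}{w}$ | $2\Delta\sigma_1-\frac{2\rho_m}{(n-1)^2}$ |

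**Table 1.** Spin coefficients at strong coupling. Here $x=\mu^2/3r_+^2$, $\pi T=r_+(1-x/2)$, and $H_z$ is the harmonic number. The first two entries for $\rho_M$ are those of [1].

Massive theories are now covered as well. By (2.10), $\rho_M=-2f_3$ in the notation of [15], with or without conformal invariance. For a free Dirac fermion of mass $m$ at $T=0$ and $|\mu|>m$, the result of [20] then gives $\rho_M=|\mu|\sqrt{\mu^2-m^2}/48\pi^2$.

In appendix B we prove the bounds (1.3) for Einstein–Maxwell–scalar gravity with an arbitrary potential and gauge coupling. In terms of ordinary transport coefficients they read

$$
\lambda_3+2\kappa-2\kappa^*\ge\frac{8\eta^2}{w}\,,\qquad \kappa-\kappa^*-\eta\tau_\pi\ge2\ln2\,\frac{\eta^2}{w}\,. \tag{4.2}
$$

In this form they do not depend on any prescription for the spin current. At $\mu=0$ the first bound is $\rho_M\ge s/(8\pi^2T)$. The $\mathcal N=4$ value, proposed in [1] as an estimate for the quark gluon plasma, is thus the smallest one possible in this class of models at given $s/T$.

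Kleinert and Probst [21] expressed the combinations in (4.2) as integrals over neutral flows driven by an operator of dimension three, and found $\lambda_2=2(\eta\tau_\pi-\kappa+\kappa^*)$ there. See also [22]. For those flows $\sigma_1=-\lambda_2/2$, and (4.2) gives $\lambda_2\le-\eta\ln2/(\pi T)$. We have not found the inequalities in the literature.

The bounds are specific to this class of models. At weak coupling $\eta\tau_\pi$ is parametrically larger than $\kappa$ [23], so $\sigma_1$ is negative. A gauge Chern–Simons term leaves the second bound intact but can violate the first, as the second row of table 1 shows at large $x$. It would be interesting to evaluate (3.3) and (3.4) in holographic models with a mixed anomaly, and to see whether third order transport fixes the spin relaxation time.

## A Second order terms in the stress tensor

### A.1 Identities and the basis

For transverse two-forms $X$ and $Y$,

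$$
X^{\alpha\langle\mu}Y_\alpha{}^{\nu\rangle}=-\tfrac14\tilde X^{\langle\mu}\tilde Y^{\nu\rangle}\,,\qquad \tilde{\tilde X}=-2X\,. \tag{A.1}
$$

The second identity also holds for transverse vectors. Inserting (2.1) into the divergences of $\tilde\Omega$ and $\tilde B$, and using $dF=0$, gives

$$
\nabla\cdot\tilde\Omega=2a\cdot\tilde\Omega\,,\qquad \nabla\cdot\tilde B=a\cdot\tilde B-E\cdot\tilde\Omega\,. \tag{A.2}
$$

The traceless part and the trace of the Ricci identity for $u^\lambda\nabla_\lambda\nabla_\mu u_\nu$ are

$$
\begin{aligned}
\nabla^{\langle\mu}a^{\nu\rangle}&=\tfrac12\dot\sigma^{\langle\mu\nu\rangle}-K^{\mu\nu}-a^{\langle\mu}a^{\nu\rangle}-\Omega^{\alpha\langle\mu}\Omega_\alpha{}^{\nu\rangle}+\tfrac14\sigma^{\alpha\langle\mu}\sigma_\alpha{}^{\nu\rangle}+\tfrac13\theta\sigma^{\mu\nu}\,,\\
\nabla\cdot a&\simeq\dot\theta+R_{uu}\,.
\end{aligned} \tag{A.3}
$$

To count second order structures which are not quadratic, remove time derivatives of the fluid variables with the ideal equations of motion (cf. [12]). The independent scalars and spin two tensors are then as follows.

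- Spatial second derivatives of $T$ and $\mu/T$, and first derivatives of $E$, each give one tensor and one scalar.
- Spatial second derivatives of $u^\mu$ and first derivatives of $\tilde B$ give the pseudotensors $\nabla^{\langle\mu}\tilde\Omega^{\nu\rangle}$ and $\nabla^{\langle\mu}\tilde B^{\nu\rangle}$.
- The curvature gives $R^{\langle\mu\nu\rangle}$, $K^{\mu\nu}$, $R$, $R_{uu}$ and the magnetic part of the Weyl tensor.

In (3.1) we trade the derivatives of $\mu/T$ for those of $\mathcal E$, and the derivatives of $T$ for $\dot\sigma$ and $\dot\theta$, using (2.3) and (A.3). The Ricci identity lets us trade the magnetic Weyl tensor for $C^{\mu\nu}$.

### A.2 The non-hydrostatic spin current

The terms in (2.6) which are not totally antisymmetric are of five types. From (2.12):

| $S^{\lambda\mu\nu}$ | $\mathcal B^{\mu\nu}[S]$ |
|---|---|
| $2g^{\lambda[\mu}V^{\nu]}$ | $\nabla^{(\mu}V^{\nu)}-g^{\mu\nu}\nabla\cdot V$ |
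| $2u^\lambda u^{[\mu}Y^{\nu]}$ | $\nabla_\lambda(u^\lambda u^{(\mu}Y^{\nu)}-u^\mu u^\nu Y^\lambda)$ |
| $u^\lambda X^{\mu\nu}$ | $\nabla_\lambda(X^{\lambda(\mu}u^{\nu)})$ |
| $2\sigma_1\sigma^{\lambda[\mu}u^{\nu]}$ | $\nabla_\lambda[\sigma_1(\sigma^{\lambda(\mu}u^{\nu)}-\sigma^{\mu\nu}u^\lambda)]$ |
| $2\tilde\sigma_1\epsilon^{\mu\nu}{}_{\alpha\beta}\sigma^{\lambda\alpha}u^\beta$ | $-2\tilde\sigma_1C^{\mu\nu}$ plus terms proportional to $\sigma$ |

In our case

$$
V=-\bar\sigma\mathcal E+\sigma_4\theta u\,,\qquad Y=-\sigma_3\mathcal E\,,\qquad X=-2\tilde\sigma_3\tilde{\mathcal E}\,. \tag{A.4}
$$

The traceless parts of the first three rows are $\nabla^{\langle\mu}V^{\nu\rangle}$, $a^{\langle\mu}Y^{\nu\rangle}$ and $X^{\alpha\langle\mu}(\Omega+\frac12\sigma)_\alpha{}^{\nu\rangle}$. The fourth row gives $-\sigma_1\dot\sigma^{\langle\mu\nu\rangle}$ plus terms proportional to $\sigma$. Together with (A.1), this is (3.7).

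Only the first two rows give scalars which are not quadratic. For $V=V_\perp+V_\parallel u$ the first row gives

$$
\delta\epsilon\simeq\nabla\cdot V_\perp\,,\qquad \delta P\simeq-\tfrac23\nabla\cdot V_\perp-\dot V_\parallel\,, \tag{A.5}
$$

and the second gives $\delta\epsilon\simeq-\nabla\cdot Y$. Hence

$$
\Pi_d\simeq-\sigma_4\dot\theta+\big[\tfrac23\bar\sigma-P_\epsilon(\sigma_3-\bar\sigma)\big]\nabla\cdot\mathcal E\,.
$$

Substituting $\sigma_3=3(\bar\sigma-\sigma_2)$ gives the first line of (3.11).

### A.3 The curvature term

Let $\varphi=\ln T$ and $\Xi_\mu=\nabla_\mu f-f\nabla_\mu\varphi$. Up to a total derivative, $f\mathcal R=fR+6\,\Xi\cdot\nabla\varphi$. The fluid variables vary as $\delta\varphi=\frac12u^\mu u^\nu\delta g_{\mu\nu}$ and $\delta f=\mathsf Df\,\delta\varphi+\mathsf Nf\,u^\mu\delta A_\mu$. With $G^{\mu\nu}$ the Einstein tensor, we find

$$
\begin{aligned}
T_{\mathcal R}^{\mu\nu}&=-2fG^{\mu\nu}+2(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Box)f-12\,\Xi^{(\mu}\nabla^{\nu)}\varphi+6g^{\mu\nu}\,\Xi\cdot\nabla\varphi+\mathcal Uu^\mu u^\nu\,,\\
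\mathcal U&=\mathsf Df\,\mathcal R-6\Box f+12\nabla\cdot(f\nabla\varphi)\,,\\
J_{\mathcal R}^\mu&=\mathsf Nf\,\mathcal R\,u^\mu\,.
\end{aligned} \tag{A.6}
$$

As a check, the trace is $(2f-\mathsf Df)\mathcal R$, which vanishes in a conformal theory.

Applying (2.3), and dropping monomials not displayed in (3.1),

$$
\begin{aligned}
\nabla^{\langle\mu}\nabla^{\nu\rangle}f={}&-\mathsf Df\,\nabla^{\langle\mu}a^{\nu\rangle}+\mathsf Gf\,\nabla^{\langle\mu}\mathcal E^{\nu\rangle}+\mathsf D^2f\,a^{\langle\mu}a^{\nu\rangle}-\mathsf N(2\mathsf D-1)f\,E^{\langle\mu}a^{\nu\rangle}+\ldots,\\
\Xi^{\langle\mu}\nabla^{\nu\rangle}\varphi={}&(\mathsf D-1)f\,a^{\langle\mu}a^{\nu\rangle}-\mathsf Nf\,E^{\langle\mu}a^{\nu\rangle}+\ldots\,.
\end{aligned} \tag{A.7}
$$

Inserting (A.3) and (A.7) into (A.6) gives (3.8).

For the scalars, write $\nabla_\perp^2f=\nabla_\alpha(P^{\alpha\beta}\nabla_\beta f)$, so that $\Box f\simeq\nabla_\perp^2f+\mathsf Sf\,\dot\theta$. There are three contributions to (3.10).

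- The Einstein tensor gives $(\frac13+P_\epsilon)fR-2\Delta fR_{uu}$.
- The second term of (A.6) is of the form (A.5) with $V=2\nabla f$. It gives $-(\frac43+2P_\epsilon)\nabla_\perp^2f-2\mathsf Sf\,\dot\theta$.
- $\mathcal U$ and $J_{\mathcal R}$ give $-\mathsf Sf\,R+6\chi\Box\varphi+6P_\epsilon\Box f$.

Their sum is

$$
\Pi_{\mathcal R}\simeq(\Delta f-\chi)R-2\Delta fR_{uu}+6\chi\Box\varphi-4\Delta\nabla_\perp^2f-6\Delta\,\mathsf Sf\,\dot\theta\,. \tag{A.8}
$$

Up to multiples of $\nabla\cdot a$ and $\nabla\cdot E$, equations (2.3) and (A.3) give

$$
R_{uu}\simeq-\dot\theta\,,\qquad \Box\varphi\simeq\frac\rho w\nabla\cdot\mathcal E+P_\epsilon\dot\theta\,,\qquad \nabla_\perp^2f\simeq\mathsf Gf\,\nabla\cdot\mathcal E\,.
$$

The coefficient of $\dot\theta$ in (A.8) is therefore

$$
2\Delta f+6P_\epsilon\chi-6\Delta(\chi+2P_\epsilon f)=2(1-6P_\epsilon)(\Delta f-\chi)\,,
$$

and we obtain the second line of (3.11).

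## B Computing $\rho_M$ and $\sigma_1$ in holography

### B.1 Radial integrals

Consider

$$
S=\frac{1}{16\pi G_5}\int d^5x\sqrt{-\mathsf g}\,\Big(R-\tfrac12\mathcal H_{IJ}(\Phi)\,\partial\Phi^I\!\cdot\partial\Phi^J-V(\Phi)-\tfrac14Z(\Phi)\mathcal F^2\Big)\,, \tag{B.1}
$$

with $\mathcal H_{IJ}$ positive definite and $Z>0$. We take an asymptotically AdS$_5$ black brane with radial scalar profiles and a regular, non-extremal horizon at $r=r_h$:

$$
ds^2=e^{2A}(-h\,dt^2+d\vec x^{\,2})+\frac{dr^2}{h}\,,\qquad \mathcal A=b(r)\,dt\,.
$$

Here $h$ and $b$ vanish at the horizon. At the boundary $h\to1$, $b\to\mu$, and $A'$ tends to a positive constant. The field equations imply

$$
A''=-\tfrac16\mathcal H_{IJ}\Phi^{I\prime}\Phi^{J\prime}\,,\qquad Ze^{2A}b'=16\pi G_5\,\rho\,,\qquad e^{4A}h'=16\pi G_5(Ts+\rho b)\,. \tag{B.2}
$$

In particular, $1-h=\mathcal O(e^{-4A})$ and $\mu-b=\mathcal O(e^{-2A})$ near the boundary. With $A_h=A(r_h)$, we have $\eta=s/4\pi=e^{3A_h}/16\pi G_5$.

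To find $\rho_M$, make the replacements

$$
dt\to dt+\mathsf a_i(x)dx^i\,,\qquad d\vec x^{\,2}\to\gamma_{ij}(x)dx^idx^j\,,\qquad \mathcal A\to\mathcal A+\hat A_i(x)dx^i\,. \tag{B.3}
$$

This configuration is smooth at the horizon. Its boundary data have constant $T$ and $\mu$, with $a=E=0$, $\Omega_{ij}=-\frac12(d\mathsf a)_{ij}$ and $R=R[\gamma]+\Omega^2$.

The configuration solves the bulk equations up to $\mathcal O(\nabla^2)$. Indeed, without an epsilon tensor no scalar, vector or symmetric tensor is linear in $d\mathsf a$ or $d\hat A$. Since the action is stationary, its value on (B.3) is correct up to $\mathcal O(\nabla^4)$.

The Kaluza–Klein formula shows that the bulk Ricci scalar acquires the terms $e^{-2A}(R[\gamma]+h\Omega^2)$. Also, $\mathcal F_{ij}=2[(\mu-b)\Omega_{ij}+B_{ij}]$. The two-derivative part of the boundary Lagrangian is therefore

$$
\frac{1}{16\pi G_5}\int_{r_h}^\infty dr\,\Big\{e^{2A}\big[R-(1-h)\Omega^2\big]-Z\big[(\mu-b)\Omega+B\big]^2\Big\}\,. \tag{B.4}
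$$

The two-derivative counterterms contain the same two brackets, evaluated at the cutoff. Given the falloff of $1-h$ and $\mu-b$, they only affect the coefficients of $R$ and $B^2$. Comparing with (2.7),

$$
\rho_M=\frac{1}{16\pi G_5}\int_{r_h}^\infty dr\,\big[e^{2A}(1-h)+Z(\mu-b)^2\big]\,. \tag{B.5}
$$

To find $\sigma_1$ we use (4.1). The perturbation $\psi=\delta\mathsf g^x{}_y$ obeys the massless scalar equation. Following [24], define $\mathcal G=e^{4A}h\psi'/\psi$. It satisfies

$$
\mathcal G'=-\frac{\mathcal G^2}{e^{4A}h}-e^{2A}\Big(\frac{\omega^2}{h}-k^2\Big)\,,\qquad \mathcal G(r_h)=-i\omega e^{3A_h}\,. \tag{B.6}
$$

At $k=\omega$ the two-derivative counterterms vanish as the cutoff is removed, and $G_R-P=\mathcal G(\infty)/16\pi G_5$. Substituting $\mathcal G=-i\omega e^{3A_h}+\mathcal O(\omega^2)$ on the right of (B.6) and integrating gives

$$
\sigma_1=\frac{1}{16\pi G_5}\int_{r_h}^\infty\frac{dr}{h}\,e^{2A}\big[(1-h)-e^{6(A_h-A)}\big]\,. \tag{B.7}
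$$

A gauge Chern–Simons term changes neither the background nor (B.6), so (B.7) also holds in its presence.

### B.2 Bounds

By (B.2), $A'$ is non-increasing and hence positive. The product $\rho b$ is non-decreasing and runs from $0$ to $\rho\mu$. Thus $e^{4A}h'$ is positive, non-decreasing, and at most $16\pi G_5w$.

Let $y=e^{4(A_h-A)}$, which decreases from $1$ to $0$. The slope

$$
\frac{d(1-h)}{dy}=\frac{e^{4A}h'}{4e^{4A_h}A'}
$$

is non-decreasing in $r$, so $1-h$ is a concave function of $y$. It equals $y$ at $y=0$ and at $y=1$. Therefore

$$
1-h\ge y\,,\qquad \frac{dr}{dh}\ge\frac{e^{4A}}{16\pi G_5\,w}\,. \tag{B.8}
$$

Since $y\ge y^{3/2}$, the integrand of (B.7) is non-negative, as is that of (B.5). We drop the second term of (B.5), change variables to $h$, and use $e^{6A}=e^{6A_h}y^{-3/2}$ together with (B.8):

$$
\rho_M\ge\frac{\eta^2}{w}\int_0^1dh\,\frac{1-h}{y^{3/2}}\ge\frac{\eta^2}{w}\int_0^1\frac{dh}{\sqrt{1-h}}=\frac{2\eta^2}{w}\,, \tag{B.9}
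$$

$$
\sigma_1\ge\frac{\eta^2}{w}\int_0^1\frac{dh}{h}\Big[\frac{1-h}{y^{3/2}}-1\Big]\ge\frac{\eta^2}{w}\int_0^1\frac{dh}{h}\Big[\frac{1}{\sqrt{1-h}}-1\Big]=2\ln2\,\frac{\eta^2}{w}\,. \tag{B.10}
$$

Equality in either bound requires equality throughout (B.8). This forces $\rho=0$ and $A''=0$, so the scalars are constant and the solution is the neutral AdS black brane.

### B.3 Examples

For the Reissner–Nordström brane we have $Z=1$ and $1/16\pi G_5=N_c^2/8\pi^2$. With $z=e^{2A}/r_+^2$,

$$
h=1-\frac{1+x}{z^2}+\frac{x}{z^3}\,,\qquad \mu-b=\frac{\mu}{z}\,,\qquad dr=\frac{dz}{2z}\,.
$$

Equation (B.7) gives

$$
\sigma_1=\frac{N_c^2r_+^2}{16\pi^2}\int_1^\infty\frac{(1+x)\,dz}{z^2+z-x}=\frac{N_c^2r_+^2}{16\pi^2}\,\frac{1+x}{\sqrt{1+4x}}\,\ln\frac{3+\sqrt{1+4x}}{3-\sqrt{1+4x}}\,. \tag{B.11}
$$

At $x=0$ this agrees with (3.4) and the values $\kappa=\eta/\pi T$ and $\tau_\pi=(2-\ln2)/2\pi T$ of [25].

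Equation (B.5) gives $\rho_M=N_c^2r_+^2(1+2x)/16\pi^2$ in the absence of a Chern–Simons term. That term first contributes at order $\mu^4$, and our result agrees with the $\mathcal N=4$ value of [1] through order $\mu^2$. It also shows that the term linear in $x$ is independent of the Chern–Simons coupling $\mathcal C$. The expression for general $\mathcal C$ in appendix C of [1] assigns this term a factor $\mathcal C^2$, which makes no difference at the $\mathcal N=4$ value $\mathcal C=1$.

The Chamblin–Reall plasma is the toroidal reduction of the neutral holographic conformal fluid in $n$ spacetime dimensions. Its coefficients follow from [26, 27], see also [19]. With $P_\epsilon=1/(n-1)$ and $\kappa\propto T^{n-2}$, they are

$$
\begin{gathered}
\kappa=\frac{2n}{n-2}\frac{\eta^2}{w}\,,\qquad \kappa^*=-\frac{n-4}{2}\kappa\,,\qquad \lambda_3=\lambda_a=0\,,\qquad \eta\tau_\pi=(n+H_{2/n-1})\frac{\eta^2}{w}\,,\\
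\zeta\tau_\Pi=2\Delta\eta\tau_\pi\,,\qquad \xi_5=\Delta\kappa\,,\qquad \xi_6=(n-1)\Delta\kappa\,.
\end{gathered} \tag{B.12}
$$

Inserting these into (3.3) and (3.4) gives the last row of table 1. As a check, this background has $e^{6(A-A_h)}=(1-h)^{2/n-2}$, and the integrals (B.5) and (B.7) reproduce the same $\rho_M$ and $\sigma_1$.

## References

[1] D. Gallegos, R. Klein and A. Yarom, *Spin density from second order transport in fluids*, arXiv:2609.23399.

[2] STAR Collaboration, Nature 548 (2017) 62, arXiv:1701.06657.

[3] W. Florkowski, B. Friman, A. Jaiswal and E. Speranza, arXiv:1705.00587.

[4] K. Hattori, M. Hongo, X.-G. Huang, M. Matsuo and H. Taya, arXiv:1901.06615.

[5] M. Hongo, X.-G. Huang, M. Kaminski, M. Stephanov and H.-U. Yee, arXiv:2107.14231.

[6] A. D. Gallegos, U. Gürsoy and A. Yarom, *Hydrodynamics, spin currents and torsion*, arXiv:2203.05044.

[7] K. Fukushima and S. Pu, arXiv:2010.01608.

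[8] S. Li, M. A. Stephanov and H.-U. Yee, *Non-dissipative second-order transport, spin, and pseudo-gauge transformations in hydrodynamics*, arXiv:2011.12318.

[9] Z.-H. Liu and M. Huang, *Lie-Poisson formulation of dissipative spin hydrodynamics*, arXiv:2611.22615.

[10] J. Armas and A. Jain, *Thermodynamics of ideal spin fluids and pseudo-gauge ambiguity*, arXiv:2601.14421.

[11] A. Daher, D. Wagner, M. Shokri and D. H. Rischke, arXiv:2609.31819.

[12] N. Banerjee, J. Bhattacharya, S. Bhattacharyya, S. Jain, S. Minwalla and T. Sharma, *Constraints on fluid dynamics from equilibrium partition functions*, arXiv:1203.3544.

[13] K. Jensen, M. Kaminski, P. Kovtun, R. Meyer, A. Ritz and A. Yarom, arXiv:1203.3556.

[14] S. Bhattacharyya, *Constraints on the second order transport coefficients of an uncharged fluid*, arXiv:1201.4654.

[15] P. Kovtun and A. Shukla, *Kubo formulas for thermodynamic transport coefficients*, arXiv:1806.05774.

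[16] S. Bhattacharyya, J. R. David and S. Thakur, *Second order transport from anomalies*, arXiv:1305.0340.

[17] N. Benjamin, J. Lee, H. Ooguri and D. Simmons-Duffin, arXiv:2306.08031.

[18] F. M. Haehl, R. Loganayagam and M. Rangamani, arXiv:1502.00636.

[19] P. Romatschke, *Relativistic viscous fluid dynamics and non-equilibrium entropy*, arXiv:0906.4787.

[20] A. Shukla, arXiv:1906.02334.

[21] P. Kleinert and J. Probst, *Second-order hydrodynamics and universality in non-conformal holographic fluids*, arXiv:1610.01081.

[22] S. I. Finazzo, R. Rougemont, H. Marrochio and J. Noronha, arXiv:1412.2968.

[23] M. A. York and G. D. Moore, arXiv:0811.0729.

[24] N. Iqbal and H. Liu, arXiv:0809.3808.

[25] R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov, arXiv:0712.2451.

[26] S. Bhattacharyya, R. Loganayagam, I. Mandal, S. Minwalla and A. Sharma, arXiv:0809.4272.

[27] I. Kanitscheider and K. Skenderis, arXiv:0901.1487.
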